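\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\Ezero}{\mathbb{E}_0}
\newcommand{\Eone}{\mathbb{E}_1}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\from}{\colon}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title[Coset relations and essential complexity]
  {Coset relations and the anti-dichotomy theorem for essential complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Clemens, Lecomte, and Miller that a Borel equivalence
  relation which is not Borel reducible to $\Ezero$ is incomparable with Borel equivalence
  relations of arbitrarily high essential complexity. A single recursion on Borel sets produces
  pairs of arbitrarily complex subgroups of $\Cantor$, and a Baire category argument shows that
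  every common lower bound of the two coset relations is Borel reducible to $\Ezero$. The
  argument involves neither $\Eone$ nor treeability.
\end{abstract}

\maketitle

\section*{Introduction}

Given equivalence relations $E$ and $F$ on Polish spaces $X$ and $Y$, we say that $E$ is
\emph{Borel reducible} to $F$, and write $E \le_B F$, if some Borel map $\phi \from X \to Y$
satisfies $x \mathrel{E} x' \iff \phi(x) \mathrel{F} \phi(x')$ for all $x, x' \in X$. The two
relations are \emph{incomparable} if neither is Borel reducible to the other. A relation is
\emph{smooth} if it is Borel reducible to equality on $\Cantor$. We write $\Ezero$ and $\Eone$ for
eventual equality on $\Cantor$ and $(\Cantor)^{\N}$. All equivalence relations below are on Polish
spaces.

By the dichotomies of Silver \cite{Silver} and Harrington--Kechris--Louveau \cite{HKL90}, a Borel
equivalence relation which is Borel reducible to $\Ezero$ is comparable with all others. Kechris
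and Louveau \cite[Theorem 2]{KL} proved the converse. Clemens, Lecomte, and Miller \cite{CLM} then
showed that the witnesses to incomparability can be taken to be arbitrarily complex, in the
following sense.

A set $A \subseteq X$ is \emph{Wadge reducible} to a set $B \subseteq Y$, written $A \le_W B$, if it
is the preimage of $B$ under a continuous map from $X$ to $Y$. A Borel equivalence relation $E$ has
\emph{essential complexity at least that of} $B \subseteq \Cantor$ if $B \le_W F$ whenever $F$ is a
Borel equivalence relation with $E \le_B F$. A family of Borel equivalence relations has
\emph{cofinal essential complexity} if, for each Borel set $B \subseteq \Cantor$, one of its members
has essential complexity at least that of $B$.

\begin{introtheorem}[Clemens--Lecomte--Miller] \label{intro:main}
  Each Borel equivalence relation $E$ satisfies one, and only one, of these conditions:
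  \begin{enumerate}
    \item $E \le_B \Ezero$.
    \item The Borel equivalence relations incomparable with $E$ form a family of cofinal essential
      complexity.
  \end{enumerate}
\end{introtheorem}

Call a family $\calF$ of Borel equivalence relations \emph{dichotomical} if there is a Borel
equivalence relation $F$ such that every Borel equivalence relation $E$ satisfies exactly one of
$E \in \calF$ and $F \le_B E$. The second theorem of \cite{CLM} limits such families.

\begin{introtheorem}[Clemens--Lecomte--Miller] \label{intro:dichotomical}
  A dichotomical family with a non-smooth member has cofinal essential complexity.
\end{introtheorem}

The proof in \cite{CLM}, which follows the strategy of \cite{KL}, plays two cofinal families against
each other. One consists of orbit equivalence relations. It is cofinal by a theorem of
Hjorth--Kechris--Louveau \cite{HKL98}, and $\Eone$ reduces to none of its members by a theorem of
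\cite{KL}. The other consists of treeable relations built from special trees and ideals. Its analysis
requires the $\Eone$ dichotomy of \cite{CLM:treeable}, Hjorth's selection theorem \cite{Hjorth}, and
a theory of partition stratifications.

We keep the idea of using two families, but choose them so that none of these results is needed.
View $\Cantor$ as a compact group under coordinatewise addition modulo two. The \emph{coset
relation} of a subgroup $\Gamma$ is given by $y \mathrel{E_\Gamma} z \iff y + z \in \Gamma$. Both
theorems follow quickly from the next one.

\begin{introtheorem} \label{intro:pair}
  Suppose that $B \subseteq \Cantor$ is Borel. Then there are Borel subgroups $\Gamma$ and $\Delta$
  of $\Cantor$ with the following properties:
  \begin{enumerate}
    \item Both $E_\Gamma$ and $E_\Delta$ have essential complexity at least that of $B$.
    \item If $E \le_B E_\Gamma$ and $E \le_B E_\Delta$, then $E \le_B \Ezero$.
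  \end{enumerate}
\end{introtheorem}

The main point is that a subgroup of index two in a $K_\sigma$ group can be arbitrarily complex,
while remaining close enough to $K_\sigma$ for classical uniformization to apply. We take $\Gamma$
to be such a group, and $\Delta$ to be a group with a non-archimedean Polish topology. Beyond
textbook descriptive set theory, the proof of Theorem \ref{intro:pair} uses only the fact that
hyperfinite relations are Borel reducible to $\Ezero$. As in \cite{CLM}, the
Harrington--Kechris--Louveau dichotomy serves to show that the conditions of Theorem
\ref{intro:main} exclude each other, and to finish the proof of Theorem \ref{intro:dichotomical}.

Several steps have precedents, although we prove them directly. Non-archimedean Polishable
subgroups of $\Cantor$ of arbitrarily high complexity were constructed in \cite[\S5]{HKL98}, and
Proposition \ref{subgroups:limits} is a variation on that theme; see \cite{Lupini} for the history.
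Proposition \ref{subgroups:complexity} is a Wadge form of the known link between the complexity of
an ideal or subgroup and that of its coset relation \cite{Louveau, HKL98, Lupini}. The closest
antecedent of Theorem \ref{bounds:main} is the result of Ding and Gao \cite[Theorem 6.1]{DG} that an
essentially countable relation which is Borel reducible to an orbit relation of a non-archimedean
abelian Polish group is Borel reducible to $\Ezero$. The use of Baire category to extract countable
invariants from $F_\sigma$ or $K_\sigma$ classes is also a known technique; compare \cite{HK, KM}.

In \S\ref{preliminaries}, we state the facts that we take for granted. In \S\ref{subgroups}, we
build the two groups and bound the essential complexity of their coset relations from below. In
\S\ref{bounds}, we analyze the relations reducible to both. In \S\ref{antibasis}, we deduce the
three theorems.

\section{Preliminaries} \label{preliminaries}

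A subset of a Polish space is $K_\sigma$ if it is a countable union of compact sets. For
$R \subseteq X \times Y$ and $x \in X$, we write $R_x = \{y \in Y \mid (x, y) \in R\}$.

\begin{theorem} \label{preliminaries:classical}
  Let $X$ and $Y$ be Polish spaces.
  \begin{enumerate}
    \item[(a)] \emph{(Lusin)} If $A_0, A_1 \subseteq X$ are disjoint analytic sets, then some Borel
      set contains $A_0$ and is disjoint from $A_1$.
    \item[(b)] \emph{(Lusin--Souslin)} The image of a continuous injection from $X$ to $Y$ is Borel.
    \item[(c)] \emph{(Arsenin--Kunugui)} If $R \subseteq X \times Y$ is Borel and each $R_x$ is
      $K_\sigma$, then there is a Borel map $f \from X \to Y$ such that $f(x) \in R_x$ whenever
      $R_x \neq \emptyset$ (provided that $Y \neq \emptyset$).
    \item[(d)] \emph{(Montgomery--Novikov)} If $R \subseteq X \times Y$ is Borel, then so is
      $\{x \in X \mid R_x \text{ is non-meager}\}$.
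    \item[(e)] Every Borel map from $X$ to $Y$ has a continuous restriction to a comeager set.
  \end{enumerate}
\end{theorem}

\begin{proof}
  These are \cite[14.7, 15.1, 18.18, 16.1, and 8.38]{Kechris}.
\end{proof}

A Polish group is \emph{non-archimedean} if its open subgroups form a neighborhood basis at the
identity. This property holds of countable discrete groups, and passes to countable products and
closed subgroups. A subgroup of $\Cantor$ is \emph{non-archimedean Polishable} if it carries a
non-archimedean Polish group topology containing the subspace topology. Such a subgroup is Borel, by
Theorem \ref{preliminaries:classical}(b).

An equivalence relation is \emph{hyperfinite} if it is an increasing union of a sequence of Borel
equivalence relations with finite classes.

\begin{theorem}[Dougherty--Jackson--Kechris] \label{preliminaries:hyperfinite}
  If $E$ is hyperfinite, then $E \le_B \Ezero$.
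\end{theorem}

\begin{proof}
  This is part of \cite[Theorem 1]{DJK}.
\end{proof}

\begin{theorem}[Harrington--Kechris--Louveau] \label{preliminaries:Ezero}
  If $E$ is a non-smooth Borel equivalence relation, then $\Ezero \le_B E$.
\end{theorem}

\begin{proof}
  This is part of \cite[Theorem 1.1]{HKL90}.
\end{proof}

\section{Subgroups} \label{subgroups}

We first factor every two-valued Borel function through a continuous character.

\begin{proposition} \label{subgroups:limits}
  Suppose that $b \from \Cantor \to 2$ is Borel. Then there are
  \begin{itemize}
    \item a subgroup $G$ of $\Cantor$, with a non-archimedean Polish group topology $\tau$
      containing the subspace topology,
    \item a $\tau$-continuous homomorphism $\chi \from G \to 2$, and
    \item a continuous map $\pi \from \Cantor \to \Cantor$ whose image is contained in $G$,
  \end{itemize}
  such that $b = \chi \circ \pi$.
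\end{proposition}

\begin{proof}
  By the monotone class theorem, applied to the algebra of clopen sets, it is enough to show that
  the conclusion holds of continuous functions and is preserved by pointwise limits of sequences.

  If $b$ is continuous, let $G$ be $\Cantor$ with its usual topology, and set $\chi(g) = g(0)$ and
  $\pi(c) = (b(c), b(c), \ldots)$.

  Suppose now that $b_n \to b$ pointwise, and that $G_n$, $\tau_n$, $\chi_n$, and $\pi_n$ are as
  required for $b_n$. As the topological groups $(\Cantor)^{\N}$ and $\Cantor$ are isomorphic, we can
  build $G$ inside the former. Let $S$ be the countable discrete group of eventually constant binary
  sequences, and define
  \[
    G = \Bigl\{ g \in \prod_{n \in \N} G_n \Bigm| (\chi_n(g_n))_{n \in \N} \in S \Bigr\}
    \quad \text{and} \quad
    \chi(g) = \lim_{n \to \infty} \chi_n(g_n).
  \]
  The map $g \mapsto (g, (\chi_n(g_n))_{n \in \N})$ identifies $G$ with the closed subgroup of
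  $\bigl(\prod_n (G_n, \tau_n)\bigr) \times S$ consisting of the pairs $(g, s)$ such that
  $\chi_n(g_n) = s(n)$ for all $n$. This gives $G$ a non-archimedean Polish group topology $\tau$
  containing the subspace topology. The homomorphism $\chi$ is $\tau$-continuous, since it depends
  only on the coordinate in $S$. Finally, set $\pi(c) = (\pi_n(c))_{n \in \N}$. This map is continuous
  into $(\Cantor)^{\N}$, and $\chi_n(\pi_n(c)) = b_n(c) \to b(c)$, so $\pi(c) \in G$ and
  $\chi(\pi(c)) = b(c)$.
\end{proof}

Both of our groups come from this one construction.

\begin{proposition} \label{subgroups:pair}
  Suppose that $B \subseteq \Cantor$ is Borel. Then there are Borel subgroups $\Gamma$ and $\Delta$
  of $\Cantor$ such that $\Gamma$ has index at most two in a $K_\sigma$ subgroup of $\Cantor$,
  $\Delta$ is non-archimedean Polishable, and $B$ is Wadge reducible to each of them.
\end{proposition}

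\begin{proof}
  Apply Proposition \ref{subgroups:limits} to the characteristic function of the complement of $B$.
  The group $\Delta = \ker \chi$ is $\tau$-closed in $G$, so it is non-archimedean Polishable, and
  therefore Borel. The group $\Lambda \subseteq G$ generated by the compact set $K = \pi(\Cantor)$ is
  the union of the compact sets $K + \cdots + K$, so it is $K_\sigma$. The Borel group
  $\Gamma = \Lambda \cap \Delta$ is the kernel of $\chi \upharpoonright \Lambda$, so it has index at
  most two in $\Lambda$. And $\pi^{-1}(\Gamma) = \pi^{-1}(\Delta) = B$.
\end{proof}

We next check that Borel reductions cannot lower the complexity of a coset relation. The proof uses
the standard description of comeager sets in terms of interval partitions (see \cite[\S5]{Blass}).

\begin{proposition} \label{subgroups:complexity}
  Suppose that $\Gamma$ is a subgroup of $\Cantor$, and $F$ is an equivalence relation with
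  $E_\Gamma \le_B F$. Then $\Gamma \le_W F$.
\end{proposition}

\begin{proof}
  Fix a Borel reduction $\theta$ of $E_\Gamma$ to $F$. By Theorem \ref{preliminaries:classical}(e),
  there are dense open sets $U_0 \supseteq U_1 \supseteq \cdots$ such that the restriction of $\theta$
  to $C = \bigcap_n U_n$ is continuous.

  Recursively choose consecutive non-empty finite intervals $I_n$ partitioning $\N$, and the
  restrictions to them of a sequence $z \in \Cantor$, so that every sequence agreeing with $z$ on
  $I_n$ lies in $U_n$. This is possible because $U_n$ is dense and open, and the finitely many
  patterns on $\bigcup_{m < n} I_m$ can be handled one after another by lengthening $I_n$. Every
  sequence that agrees with $z$ on infinitely many $I_n$ then lies in $C$.

  For $y \in \Cantor$, let $u(y)$ agree with $z$ on $I_n$ for even $n$, and with $z + y$ on $I_n$ for
  odd $n$. Then $u$ is continuous, and both $u(y)$ and $u(y) + y$ lie in $C$. So
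  $y \mapsto (\theta(u(y)), \theta(u(y) + y))$ is continuous, and it sends $y$ into $F$ if and only if
  $y \in \Gamma$.
\end{proof}

\section{Common lower bounds} \label{bounds}

The following result reduces every common lower bound of our two relations to a shift action of a
countable locally finite group.

\begin{theorem} \label{bounds:main}
  Suppose that $\Gamma$ is a Borel subgroup of finite index in a $K_\sigma$ subgroup $\Lambda$ of
  $\Cantor$, $\Delta$ is a non-archimedean Polishable subgroup of $\Cantor$, and $E$ is an
  equivalence relation on a Polish space $X$ with $E \le_B E_\Gamma$ and $E \le_B E_\Delta$. Then
  $E \le_B \Ezero$.
\end{theorem}

\begin{proof}
  Fix Borel reductions $\phi$ of $E$ to $E_\Delta$ and $\psi$ of $E$ to $E_\Gamma$. Equip $\Delta$ with
  a non-archimedean Polish group topology containing the subspace topology; topological notions in
  $\Delta$ will refer to this topology. Fix open subgroups $V_n$ forming a neighborhood basis at $0$,
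  and a countable dense subgroup $D$ of $\Delta$. The sets $d + V_n$, for $d \in D$ and $n \in \N$,
  form a basis for $\Delta$, and $\Delta = D + V_n$ for all $n$.

  \begin{lemma} \label{bounds:uniformization}
    There is a Borel map $f \from \Cantor \to \Cantor$ such that
    $f(\phi(x) + \Delta) \subseteq \psi(x) + \Lambda$ for all $x \in X$.
  \end{lemma}

  \begin{proof}
    As the coset $\phi(x) + \Delta$ determines the $E$-class of $x$, and hence the coset
    $\psi(x) + \Lambda$, the analytic sets
    \begin{align*}
      A_0 & = \{ (y, z) \mid \exists x \in X \ (y \in \phi(x) + \Delta \text{ and }
        z \in \psi(x) + \Lambda) \}, \\
      A_1 & = \{ (y, z) \mid \exists x \in X \ (y \in \phi(x) + \Delta \text{ and }
        z \notin \psi(x) + \Lambda) \}
    \end{align*}
    are disjoint. By Theorem \ref{preliminaries:classical}(a), some Borel set $R \supseteq A_0$ is
    disjoint from $A_1$. Then $R_y = \psi(x) + \Lambda$ whenever $y \in \phi(x) + \Delta$.

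    The set of $y$ for which $R_y$ is empty or a coset of $\Lambda$ is co-analytic, as it is defined by
    \[
      \forall z, z' \in \Cantor \ \bigl( z \in R_y \implies (z' \in R_y \iff z + z' \in \Lambda) \bigr).
    \]
    It contains the analytic set $\phi(X) + \Delta$, so Theorem \ref{preliminaries:classical}(a) gives
    a Borel set $Y$ between the two. The sections of $R \cap (Y \times \Cantor)$ are $K_\sigma$, and
    applying Theorem \ref{preliminaries:classical}(c) to this set yields $f$.
  \end{proof}

  \begin{lemma} \label{bounds:invariant}
    There are Borel maps $f_n \from \Cantor \to \Cantor$, for $n \in \N$, such that:
    \begin{enumerate}
      \item[(i)] $f_n(y + v) = f_n(y)$ for all $y \in \Cantor$ and $v \in V_n$.
      \item[(ii)] For each $x \in X$, there are $n \in \N$ and $d \in D$ for which
        $f_n(\phi(x) + d) \in \psi(x) + \Lambda$.
    \end{enumerate}
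  \end{lemma}

  \begin{proof}
    Let $T_n(y)$ be the set of $s \in 2^{<\N}$ such that $f(y + v)$ extends $s$ for non-meagerly many
    $v \in V_n$. This is a non-empty tree without terminal nodes. Let $f_n(y)$ be its leftmost branch.
    The restriction of $f_n(y)$ to $m$ is the lexicographically least element of $T_n(y) \cap 2^m$, so
    $f_n$ is Borel by Theorem \ref{preliminaries:classical}(d). Translation by $v \in V_n$ is a
    homeomorphism of $V_n$, so $T_n(y + v) = T_n(y)$, which gives (i).

    For (ii), write $\psi(x) + \Lambda$ as a union of compact sets $K_i$, for $i \in \N$. By Lemma
    \ref{bounds:uniformization}, the Borel sets $\{\delta \in \Delta \mid f(\phi(x) + \delta) \in K_i\}$
    cover $\Delta$, so one of them is comeager in a basic open set $d + V_n$. For this $i$, every
    element of $T_n(\phi(x) + d)$ has an extension in $K_i$. As $K_i$ is closed, it contains
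    $f_n(\phi(x) + d)$.
  \end{proof}

  Let $Z$ be the space obtained from $\Cantor$ by adding an isolated point $*$, and let $F$ be the
  orbit equivalence relation of the shift action of $D$ on $Z^D$. As $D$ is a countable abelian group
  in which every element is its own inverse, it is an increasing union of finite subgroups. So $F$ is
  hyperfinite, and by Theorem \ref{preliminaries:hyperfinite}, it only remains to show that
  $E \le_B F$.

  Fix a finite set $L \subseteq \Lambda$ containing exactly one point from each coset of $\Gamma$ in
  $\Lambda$. Define a Borel map $p \from X \times \Cantor \to Z$ by letting $p(x, z)$ be the unique point
  of $(z + L) \cap (\psi(x) + \Gamma)$ if $z \in \psi(x) + \Lambda$, and $*$ otherwise. Note that
  $p(x, z) = p(x', z)$ whenever $x \mathrel{E} x'$. Now define Borel maps $a_n \from X \to Z^D$ by
  \[
    a_n(x)(d) = p\bigl(x, f_n(\phi(x) + d)\bigr).
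  \]
  By (ii), there is a least $n = n(x)$ for which $a_n(x)$ takes a value other than $*$. We claim that the
  Borel map $a(x) = a_{n(x)}(x)$ reduces $E$ to $F$.

  Suppose that $x \mathrel{E} x'$. For each $n$, there exists $e \in D$ with
  $\phi(x') \in \phi(x) + e + V_n$. Then (i) gives $a_n(x')(d) = a_n(x)(d + e)$ for all $d \in D$, so
  $a_n(x) \mathrel{F} a_n(x')$. As this holds for every $n$, it follows that $n(x) = n(x')$ and
  $a(x) \mathrel{F} a(x')$.

  Conversely, if $a(x) \mathrel{F} a(x')$, then $a(x)$ and $a(x')$ have a common value other than $*$.
  This value lies in both $\psi(x) + \Gamma$ and $\psi(x') + \Gamma$, so these cosets coincide, and
  $x \mathrel{E} x'$.
\end{proof}

\section{Anti-basis results} \label{antibasis}

The theorems of the introduction are now within a few lines.

\begin{proof}[Proof of Theorem \ref{intro:pair}]
  Take $\Gamma$ and $\Delta$ from Proposition \ref{subgroups:pair}. Property (1) follows from
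  Proposition \ref{subgroups:complexity} and the transitivity of $\le_W$, and property (2) follows from
  Theorem \ref{bounds:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main}]
  Suppose first that $E \le_B \Ezero$. By Theorem \ref{preliminaries:Ezero}, every Borel equivalence
  relation incomparable with $E$ is smooth. As equality on $\Cantor$ is closed, no such relation has
  essential complexity at least that of a non-closed set, so condition (2) fails.

  Suppose now that $E \not\le_B \Ezero$, and let $A \subseteq \Cantor$ be Borel. Fix $\xi < \omega_1$
  such that $E$ is $\mathbf{\Sigma}^0_\xi$, and a Borel set $A' \subseteq \Cantor$ which is not
  $\mathbf{\Sigma}^0_\xi$ (see \cite[22.4]{Kechris}). The set
  \[
    B = \{ 0^\frown c \mid c \in A \} \cup \{ 1^\frown c \mid c \in A' \}
  \]
  satisfies $A \le_W B$ and $B \not\le_W E$. Apply Theorem \ref{intro:pair} to $B$. As
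  $E \not\le_B \Ezero$, there exists $F \in \{E_\Gamma, E_\Delta\}$ with $E \not\le_B F$. As $F$ has
  essential complexity at least that of $B$, and $B \not\le_W E$, we also have $F \not\le_B E$. So $F$
  is incomparable with $E$, and has essential complexity at least that of $A$. Thus condition (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:dichotomical}]
  Suppose that $F$ witnesses that $\calF$ is dichotomical, and that $B \subseteq \Cantor$ is a Borel set
  such that no member of $\calF$ has essential complexity at least that of $B$. The two relations given
  by Theorem \ref{intro:pair} then lie outside of $\calF$. So $F$ is Borel reducible to both, and hence
  to $\Ezero$. By Theorem \ref{preliminaries:Ezero}, every non-smooth Borel equivalence relation $E$
  satisfies $F \le_B E$, and therefore lies outside of $\calF$.
\end{proof}

\begin{thebibliography}{CLM14b}

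\bibitem[Bla10]{Blass}
A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory,
Springer, 2010, 395--489.

\bibitem[CLM14a]{CLM}
J.~D. Clemens, D.~Lecomte, and B.~D. Miller, \emph{Dichotomy theorems for families of non-cofinal
essential complexity}, arXiv:1412.8684, 2014.

\bibitem[CLM14b]{CLM:treeable}
J.~D. Clemens, D.~Lecomte, and B.~D. Miller, \emph{Essential countability of treeable equivalence
relations}, Adv. Math. \textbf{265} (2014), 1--31.

\bibitem[DG17]{DG}
L.~Ding and S.~Gao, \emph{Non-archimedean abelian Polish groups and their actions}, Adv. Math.
\textbf{307} (2017), 312--343; arXiv:1512.07677.

\bibitem[DJK94]{DJK}
R.~Dougherty, S.~Jackson, and A.~S. Kechris, \emph{The structure of hyperfinite Borel equivalence
relations}, Trans. Amer. Math. Soc. \textbf{341} (1994), 193--225.

\bibitem[HKL90]{HKL90}
L.~A. Harrington, A.~S. Kechris, and A.~Louveau, \emph{A Glimm--Effros dichotomy for Borel
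equivalence relations}, J. Amer. Math. Soc. \textbf{3} (1990), 903--928.

\bibitem[Hjo08]{Hjorth}
G.~Hjorth, \emph{Selection theorems and treeability}, Proc. Amer. Math. Soc. \textbf{136} (2008),
3647--3653.

\bibitem[HK96]{HK}
G.~Hjorth and A.~S. Kechris, \emph{Borel equivalence relations and classifications of countable
models}, Ann. Pure Appl. Logic \textbf{82} (1996), 221--272.

\bibitem[HKL98]{HKL98}
G.~Hjorth, A.~S. Kechris, and A.~Louveau, \emph{Borel equivalence relations induced by actions of
the symmetric group}, Ann. Pure Appl. Logic \textbf{92} (1998), 63--112.

\bibitem[Kec95]{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol. 156,
Springer, 1995.

\bibitem[KL97]{KL}
A.~S. Kechris and A.~Louveau, \emph{The classification of hypersmooth Borel equivalence relations},
J. Amer. Math. Soc. \textbf{10} (1997), 215--242.

\bibitem[KM16]{KM}
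A.~S. Kechris and H.~L. Macdonald, \emph{Borel equivalence relations and cardinal algebras}, Fund.
Math. \textbf{235} (2016), 183--198.

\bibitem[Lou94]{Louveau}
A.~Louveau, \emph{On the reducibility order between Borel equivalence relations}, Logic, Methodology
and Philosophy of Science IX, North-Holland, 1994, 151--155.

\bibitem[Lup26]{Lupini}
M.~Lupini, \emph{Complexity classes of Polish subgroups}, arXiv:2202.01965, version of November 2026.

\bibitem[Sil80]{Silver}
J.~H. Silver, \emph{Counting the number of equivalence classes of Borel and coanalytic equivalence
relations}, Ann. Math. Logic \textbf{18} (1980), 1--28.

\end{thebibliography}

\end{document}
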